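# Pressure Bound on the Out-of-Time-Ordered Correlator and the End of Its Exponential Growth in a Chaotic System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that the out-of-time-ordered correlator (OTOC), $C(t)$, of the kicked rotor grows faster than the Lyapunov exponent predicts and slows down at a time of order $|\ln\hbar|$. We determine the rate and the time rigorously for the phase-space averaged OTOC, at every kicking strength $K>0$ and with no hyperbolicity assumption. The main result is the bound $C(t)\le c\,\hbar^q e^{t[P(q)+\epsilon]}$ for $1\le q\le2$, where $P$ is a classical topological pressure. It holds at all times, including beyond the Ehrenfest time. A matching lower bound shows that the growth $\hbar^2e^{tP(2)}$ lasts exactly until $t_*=|\ln\hbar|/P'(2^-)$, to leading order. For every $K>0$, the rate $P(2)/2$ strictly exceeds the Lyapunov exponent $\lambda$, and $t_*$ strictly precedes $|\ln\hbar|/\lambda$. At large $K$, the OTOC is still a positive power of $\hbar$ at $t_*$. It then follows the Legendre transform of $P$, and its logarithmic slope falls continuously to the topological entropy.

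---

*Introduction. —* A basic problem of quantum chaos is to identify which classical quantity controls the growth of commutators, and for how long. The OTOC [1] makes this problem concrete. Rozenbaum, Ganeshan and Galitski [2] computed it for the kicked rotor. They found numerically that its growth rate $\tilde\lambda$ exceeds the Lyapunov exponent $\lambda$, and traced the difference to the order of the logarithm and the average. They also saw the growth end at an Ehrenfest time, which they estimated as $|\ln\hbar|/\lambda$.

Later work related $\tilde\lambda$ to fluctuations of finite-time exponents and to generalized Lyapunov exponents [3,4]. Xu, Scaffidi and Cao [5] bounded it from below using saddle points. Recent studies address the near-integrable regime [6] and individual Floquet states [7]. On the rigorous side, Cotler and Hernández [8] bounded the rate by the largest classical expansion rate, with $\hbar\to0$ taken before $t\to\infty$. Uniform Egorov theorems [9] reach logarithmic times, but only those allowed by the most unstable orbit. These results do not locate the end of the exponential regime or describe what follows it.

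In this Letter, we bound the quantum OTOC at all times and show that the bound is attained. This gives the rate, the duration of the exponential regime and, at large $K$, the crossover after it. We also prove for every $K>0$ the strict inequality $\tilde\lambda>\lambda$ observed in Ref. [2].

Several ideas are borrowed. The relation between stretching moments and pressure is standard for hyperbolic maps [10], and our upper bound is a quantum counterpart of the volume-growth theorems of Yomdin and Kozlovski [11]. The role of rare orbits near the Ehrenfest time was recognized for the Loschmidt echo [12]. Sums over quantum histories, splitting time at its midpoint, and orbit-dependent Ehrenfest times appear in work on eigenfunction entropy [13]. Bounding traces through low-rank commutators goes back to Ref. [14]. The new ingredient is a Schatten quasi-norm estimate that controls each history even when it passes through tangencies.

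*Quantum Kicked Rotor. —* The Floquet operator and the classical map are

$$
U=e^{-i\hat p^2/2\hbar}e^{-iK\cos\hat x/\hbar},\qquad f(x,p)=(x+p+K\sin x,\;p+K\sin x).
\tag{1}
$$

We work in $L^2(\mathbb R)$ and write $X=(\hat x,\hat p)$ and $B(t)=U^{-t}BU^t$. Let $\varphi_z$ be the coherent state centered at $z=(x,p)$. The OTOC is

$$
C(t)=-\big\langle[\hat p(t),\hat p]^2\big\rangle,\qquad 
\langle B\rangle=\int_{[0,2\pi]^2}\langle\varphi_z,B\varphi_z\rangle\,\frac{dz}{(2\pi)^2}.
\tag{2}
$$

For irrational $\hbar/2\pi$, this equals the uniform average over the angular-momentum eigenstates of the rotor. At fixed $t$, $C(t)/\hbar^2$ tends to $C_{\rm cl}(t)$, the phase-space average of $(\partial p_t/\partial x_0)^2$. To avoid accidental dips at individual kicks, we also use $\overline C(t)=\max_{s\le t}C(s)$ and, likewise, $\overline C_{\rm cl}(t)$.

*Pressure and bounds on the OTOC. —* For an $f$-invariant probability measure $\mu$ on the torus, let $h_\mu$ be its entropy and $\lambda_\mu$ its mean upper Lyapunov exponent. The exponent $\lambda$ of Ref. [2] is $\lambda_\mu$ for normalized area. Define

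$$
P(q)=\sup_\mu\,[\,h_\mu+(q-1)\lambda_\mu\,],\qquad q\ge1 .
\tag{3}
$$

This function is convex, and $P(1)=h_{\rm top}$ is the topological entropy. A measure attaining the supremum is called *optimal at* $q$.

**Theorem 1.** *For every $K>0$, $q\in[1,2]$ and $\epsilon>0$, there are $c,\hbar_0>0$ such that*

$$
C(t)\le c\,\hbar^q\,e^{t[P(q)+\epsilon]}\qquad\text{for all }t\ge0,\ \hbar\le\hbar_0 .
\tag{4}
$$

In particular, $C(t)\le c\,\hbar\,e^{t(h_{\rm top}+\epsilon)}$.

**Theorem 2.** *Let $\mu$ be ergodic with $\lambda_\mu>0$, and let $t=\lfloor\tau|\ln\hbar|\rfloor$ with $0<\tau<1/\lambda_\mu$. As $\hbar\to0$,*

$$
C(t)+C(t+1)\ge\hbar^{2+o(1)}e^{t(h_\mu+\lambda_\mu)} .
\tag{5}
$$

For a saddle point, $h_\mu=0$, and Eq. (5) gives the rate of Ref. [5].

The picture behind both bounds is as follows. A history that stretches phase space by $J$ occupies an area of about $1/J$, and its commutator has size about $\min(1,\hbar J)$. It therefore contributes at most $\hbar^qJ^{q-1}$, and summing over histories gives the pressure. The proofs are in the Supplemental Material.

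*OTOC's growth rate and the end of exponential growth. —* Set

$$
\tilde\lambda=\tfrac12P(2),\qquad \lambda_*=P'(2^-),\qquad F(\tau)=\min_{1\le q\le2}[\tau P(q)-q].
\tag{6}
$$

**Theorem 3.** *Let $K>0$.*

*(a) The classical growth rate exists: $\lim_{t\to\infty}(2t)^{-1}\ln\overline C_{\rm cl}(t)=\tilde\lambda$.*

*(b) For $t=\lfloor\tau|\ln\hbar|\rfloor$ with $\tau>0$, the law*

$$
\overline C(t)=\hbar^{2+o(1)}e^{2\tilde\lambda t}
\tag{7}
$$

*holds if and only if $\tau\le1/\lambda_*$. For larger $\tau$, $\overline C(t)$ is smaller by a positive power of $\hbar$.*

*(c) If $1/\tau$ is a one-sided derivative of $P$ restricted to $[1,2]$, then $\overline C(t)=\hbar^{-F(\tau)+o(1)}$.*

*Proof.* Each one-sided derivative of $P$ at $q$ equals $\lambda_\mu$ for an ergodic $\mu$ optimal at $q$ (Lemma 5 below).

For (a), let $\hbar\to0$ in Eq. (4) with $q=2$. The matching lower bound is Eq. (S16), applied to a measure optimal at $2$.

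For (b) and (c), Theorem 1 gives $\limsup\ln\overline C(t)/|\ln\hbar|\le F(\tau)$. Theorem 2, applied at $\tau'\uparrow\tau$, gives

$$
\liminf\frac{\ln\overline C(t)}{|\ln\hbar|}\ge\tau(h_\mu+\lambda_\mu)-2\qquad\text{whenever }\tau\lambda_\mu\le1 .
$$

Choosing $\mu$ optimal at $2$ with $\lambda_\mu=\lambda_*$ proves Eq. (7) for $\tau\le1/\lambda_*$. If $\tau\lambda_*>1$, the function $\tau P(q)-q$ has a positive left derivative at $2$, so $F(\tau)<\tau P(2)-2$. For (c), choose $\mu$ optimal at the relevant $q$ with $\lambda_\mu=1/\tau$. The lower bound is then $\tau P(q)-q\ge F(\tau)$. ∎

The exponential regime thus ends at $t_*=|\ln\hbar|/\lambda_*$. At that time

$$
\overline C(t_*)=\hbar^{\,1-d_*/2+o(1)},
\tag{8}
$$

where $d_*=2h_\mu/\lambda_\mu$ is the Hausdorff dimension [15] of the optimal measure used in (b).

*Lyapunov exponent and the crossover. —* The exponents in Eq. (6) differ from $\lambda$ at every kicking strength.

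**Theorem 4.** *(a) For every $K>0$, $\lambda<\tilde\lambda\le\lambda_*$.*

*(b) For all sufficiently large $K$, $P$ is continuously differentiable and strictly convex on $[1,2]$, and $\lambda\le h_{\rm top}<\tilde\lambda<\lambda_*$.*

By (a), $t_*$ always precedes $|\ln\hbar|/\lambda$. By (b), at large $K$ the exponent in Eq. (8) is positive, so the law (7) fails while the OTOC is still small. Moreover, Theorem 3 then gives

$$
\overline C(t)=\hbar^{o(1)}\min_{1\le q\le2}\hbar^qe^{tP(q)}\qquad\text{for all }0<\tau\le\frac1{P'(1^+)} .
\tag{9}
$$

After $t_*$, the logarithmic slope is $F'(\tau)=P(q)$, where $P'(q)=1/\tau$. It decreases continuously from $2\tilde\lambda$ to $h_{\rm top}$ over a window proportional to $|\ln\hbar|$. On this scale, there is no kink at $t_*$.

As a heuristic illustration, independent kicks would give $e^{P(q)}\approx\frac1{2\pi}\int_0^{2\pi}|K\cos x|^q\,dx$. Then $\tilde\lambda\approx\ln(K/2)+\ln\sqrt2$, which is the offset seen in Ref. [2], and $\lambda_*\approx\ln(K/2)+\frac12$. We neither prove nor use this approximation.

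Our results concern the average (2), rather than a single wave packet, and are sharp up to factors $\hbar^{o(1)}$. Beyond the window in Eq. (9), the upper bound remains valid, but we do not determine the final approach to saturation.

---

## Supplemental Material

*Notation and fixed-time facts. —* Let $T_z$ be the Weyl translation with $T_z^*XT_z=X+z$, and write $G_z=T_zGT_z^*$. For trace-class $G$,

$$
\int G_z\,dz=2\pi\hbar\,\operatorname{tr}G .
\tag{S1}
$$

A bounded operator is *periodic* if it commutes with $T_z$ for $z\in2\pi\mathbb Z^2$. On periodic operators, $\langle\cdot\rangle$ is a trace, invariant under translations and time evolution. The operators $e^{i\xi\cdot X}$, $\xi\in\mathbb Z^2$, form an orthonormal basis for the norm $\|B\|_{\rm av}=\langle B^*B\rangle^{1/2}$.

We write $\|B\|$ for the operator norm and $\|B\|_\alpha^\alpha=\operatorname{tr}|B|^\alpha$. For $0<\alpha\le1$, the latter is subadditive [16]. The symbol $[B,X]$ denotes a pair of commutators. For pairs, $\|\cdot\|$ is the maximum over the two components, while $\|\cdot\|_{\rm av}^2$ and $\|\cdot\|_\alpha^\alpha$ are sums.

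Constants $c$ may depend on all fixed parameters, but never on $\hbar$ or time. Constants $c_0$ depend only on $K$.

We use semiclassical calculus [17] only over bounded times. First, for every $N$,

$$
|\langle\varphi_w,U^{\pm1}\varphi_z\rangle|\le c_N\big(1+|w-f^{\pm1}z|/\sqrt\hbar\big)^{-N}.
\tag{S2}
$$

Second, fix a block length $n$ and put $g=f^{-n}$, $J(z)=\|Dg(z)\|\ge1$ and $\mathcal VB=B(n)$. By Egorov's theorem, $X(-n)$ has Weyl symbol

$$
g_\hbar(z)=Mz+\sum_{\xi\in\mathbb Z^2}\hat g_\xi e^{i\xi\cdot z},
$$

where $M$ is an integer shear and $g_\hbar-g\to0$ in $C^\infty$. In particular, $\|Dg_\hbar\|\le2J$ for small $\hbar$. Duhamel's formula gives the exact identity $[\mathcal VB,X]=\mathcal V\mathcal M[B,X]$, where

$$
\mathcal MY=MY+i\sum_\xi\hat g_\xi\int_0^1e^{is\xi\cdot X}(\xi\cdot Y)\,e^{i(1-s)\xi\cdot X}ds .
\tag{S3}
$$

The map $\mathcal M$ is bounded in both $\|\cdot\|$ and $\|\cdot\|_{\rm av}$, uniformly in small $\hbar$.

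Put $\Lambda=2\max J$ and choose $\alpha\in(0,1)$ with $\Lambda^\alpha\le2$. The parameters are fixed in the order $n,\alpha,\delta,m,\hbar_0$, with $\delta$ and $m$ introduced below.

*Phase-space cutoffs. —* Let $\delta\le1/4$ and $\hbar\le\delta^2$. For $u\in[\frac12,1]$, let $\Pi^u$ be the spectral projector onto $\hat x^2+\hat p^2\le u\delta^2$. Let $\Pi^+$ project onto $\hat x^2+\hat p^2\le\delta^2+2\hbar$.

An operator $w=e\cdot X$ with $|e|\le1$ changes the oscillator level by one. Its matrix elements give

$$
\operatorname{rank}[\Pi^u,w]\le2,\qquad\|[\Pi^u,w]\|\le\delta,\qquad\|w^l\Pi^+\|\le(2\delta)^l\sqrt{l!}\,.
\tag{S4}
$$

Take a smooth nonincreasing $\chi$ equal to $1$ below $\frac12$ and to $0$ above $1$. The operator

$$
Q=\chi\big((\hat x^2+\hat p^2)/\delta^2\big)=\int[-\chi'(u)]\,\Pi^u\,du
$$

is both a smooth pseudodifferential cutoff and a convex combination of sharp projectors. Define

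$$
d\nu=\frac{dz}{2\pi\hbar\operatorname{tr}Q^2},\qquad\Phi_\theta B=\int\theta(z)\,Q_zBQ_z\,d\nu,\qquad\Phi=\Phi_1 .
$$

For small $\hbar$, $d\nu\le dz/\delta^2$. Equation (S1) and the operator Cauchy–Schwarz inequality give

$$
\Big\|\int\theta(z)\,(LQ)_zB\,(QR)_z\,d\nu\Big\|\le\sup|\theta|\,\|L\Pi^+\|\,\|B\|\,\|\Pi^+R\| .
\tag{S5}
$$

Consequently, if $|\theta|\le1$ and $\|B\|\le1$, then

$$
\|\Phi_\theta B\|\le1,\qquad\|[\Phi_\theta B,X]\|\le4\delta,\qquad
\|[\Phi_\theta B,X]-\Phi_\theta[B,X]\|\le\hbar\sup|\nabla\theta| .
\tag{S6}
$$

For the second bound, replace $X$ by $X-z$ under the integral. For the third, differentiate $(\Phi_\theta B)_v=\Phi_{\theta(\cdot-v)}(B_v)$ at $v=0$.

By Eq. (S1), $\Phi$ multiplies $e^{i\xi\cdot X}$ by $\operatorname{tr}(Qe^{i\xi\cdot X}Qe^{-i\xi\cdot X})/\operatorname{tr}Q^2\in[0,1]$. This multiplier differs from $1$ by at most $\|[Q,\xi\cdot X]\|_1/\operatorname{tr}Q^2\le c\hbar|\xi|$. Hence, for periodic $B$,

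$$
\|(1-\Phi)B\|_{\rm av}+\|[(1-\Phi)B,X]\|_{\rm av}\le c\,\|[B,X]\|_{\rm av}.
\tag{S7}
$$

Similarly, $A_0:=\Phi_{e^{ix}}(1)=\kappa e^{i\hat x}$, where $\kappa=\operatorname{tr}(Q^2e^{-i\hat x})/\operatorname{tr}Q^2$ satisfies $|\kappa-1|\le2\delta\le\frac12$.

We first study the evolution with a cutoff after each block:

$$
A_k=(\Phi\mathcal V)^kA_0=\int e^{ix_0}\,WW^*\prod_{i=0}^kd\nu(z_i),\qquad
W=Q_{z_k}U^{-n}Q_{z_{k-1}}\cdots U^{-n}Q_{z_0}.
\tag{S8}
$$

Here $x_0$ is the position coordinate of $z_0$. The sequence $(z_0,\dots,z_k)$ is called a *history*.

*Commutator of a single history. —* A *sandwich* is a term $\beta(z)L_zY_bR_z$, where $Y_b$ is a component of a pair $Y$ and $L,R$ do not depend on $z$. Its *weight* is $\sup|\beta|\,\|L\Pi^+\|\,\|\Pi^+R\|$.

**Lemma 1.** *If $\delta$ is small enough, then for all small $\hbar$, all $z$, and all pairs $Y=\Pi_z^+Y\Pi_z^+$, the difference $\mathcal MY-Dg_\hbar(z)Y$ is given by a fixed series of sandwiches with $\sum(\text{weight})^\alpha\le1$.*

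*Proof.* For $\xi\ne0$, put $r=|\xi_1|+|\xi_2|$ and $w=\xi\cdot(X-z)/r$. Split the integral in Eq. (S3) into $r$ equal parts and expand on each part. Apart from the factor $\xi_be^{i\xi\cdot z}$, its action on $Y_b$ is

$$
\frac1r\sum_{j=0}^{r-1}\ \sum_{l,l'\ge0}\frac{i^{l+l'}}{(l+l'+1)!}\,e^{ijw}w^l\,Y_b\,w^{l'}e^{i(r-1-j)w}.
$$

By Eq. (S4), a term with $l+l'\ge1$ has weight at most $(2\delta)^{l+l'}$. A term with $l=l'=0$ differs from $Y_b/r$ by two sandwiches of weight at most $2\delta$. The whole expression is therefore $Y_b$ plus sandwiches with $\sum(\text{weight})^\alpha\le c_\alpha r\delta^\alpha$.

The terms $Y_b$, together with $MY$, sum to $Dg_\hbar(z)Y$. The rest have total $\alpha$-th power of weights at most $c_\alpha\delta^\alpha\sum_\xi|\hat g_\xi|^\alpha|\xi|^2$. The last sum is bounded uniformly in $\hbar$, because $\hat g_\xi$ decays faster than any power. Taking $\delta$ small finishes the proof. ∎

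Let $W'$ be $W$ with $Q_{z_0}$ replaced by $\Pi^+_{z_0}$, and set

$$
\omega(z_0,\dots,z_k)=\min\big(1,\ \operatorname{rank}\Pi^+\cdot\|W'\|^2\big).
$$

Since $Q=\Pi^+Q$, we have $\|W\|\le\|W'\|$ and

$$
\omega(z_0,\dots,z_{k+m})\le\omega(z_0,\dots,z_k)\,\omega(z_k,\dots,z_{k+m}).
\tag{S9}
$$

**Lemma 2.** *For every history, $\|[WW^*,X]\|_1\le2\cdot5^{k+1}\,\omega$.*

The factor $5$ does not depend on $n$, so its cost per kick vanishes for long blocks.

*Proof.* Replacing $X$ by $X-z_k$ gives the bound $8\delta\operatorname{rank}\Pi^+\cdot\|W\|^2$. It remains to prove the bound $2\cdot5^{k+1}$.

By convexity of the trace norm, we may replace each of the $2(k+1)$ factors $Q$ in $WW^*$ by a sharp projector. The resulting operator is $B_k$, where $B_{-1}=1$ and

$$
B_i=\Pi^{u_i}_{z_i}\,(\mathcal VB_{i-1})\,\Pi^{u_i'}_{z_i}.
$$

Each $B_i$ is a contraction, and $[B_i,X]=\Pi^+_{z_i}[B_i,X]\Pi^+_{z_i}$.

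Put $s_i=\|[B_i,X]\|_\alpha^\alpha$. Lemma 1 and subadditivity give

$$
\|[\mathcal VB_{i-1},X]\|_\alpha^\alpha\le(2\Lambda^\alpha+1)s_{i-1}\le5s_{i-1}.
$$

Commuting the two components of $X$ with the two new projectors adds four terms, each of rank at most $2$ and norm at most $1$. Thus $s_i\le5s_{i-1}+8$, and $s_k\le2\cdot5^{k+1}$. All singular values of $[B_k,X]$ are at most $4\delta\le1$, so their sum is at most $s_k$. ∎

*Sum over histories. —* Define

$$
Z_k=\int_{z_0\in[0,2\pi]^2}\omega(z_0,\dots,z_k)\prod_{i=0}^kJ(z_i)^{q-1}d\nu(z_i).
$$

**Lemma 3.** *For $1\le q\le2$, $\ \|[A_k,X]\|_{\rm av}^2\le c\,\hbar^q(c_0n)^kZ_k$.*

*Proof.* Take a smooth periodic partition of unity $\theta_j$, $j\ge0$, with $|\ln J-j|\le1$ on the support of $\theta_j$. It needs at most $c_0n$ members. Inserting $\prod_i\theta_{j_i}(z_i)$ in Eq. (S8) writes $A_k$ as a sum of at most $(c_0n)^{k+1}$ periodic contractions $A^{\mathbf j}$, where $\mathbf j=(j_0,\dots,j_k)$.

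We first bound the operator norm of $[A^{\mathbf j},X]$. Apply Lemma 1 under the integral defining $\Phi_{\theta_j}Y$, and then use Eq. (S5). This gives

$$
\|\mathcal M\Phi_{\theta_j}Y\|\le(4e^{j+1}+1)\|Y\|\le12e^j\|Y\|.
$$

By Eq. (S6), every contraction $B$ therefore satisfies

$$
\|[\mathcal V\Phi_{\theta_j}B,X]\|\le12e^j\|[B,X]\|+c\hbar .
$$

Iterating, and also using the second bound in Eq. (S6), we obtain

$$
\|[A^{\mathbf j},X]\|\le c\min\big(1,\ \hbar\,13^ke^{\sum j_i}\big)\le c\,13^k\big(\hbar\,e^{\sum j_i}\big)^{q-1}.
\tag{S10}
$$

Next, a lattice translation of $WW^*$ shifts every $z_i$ by a lattice vector, and these vectors are related by powers of the unimodular matrix $M$. We may therefore unfold the integral in Eq. (2) to the plane while restricting $z_0$ to one cell. By Eq. (S1),

$$
\|[A^{\mathbf j},X]\|_{\rm av}^2\le\frac\hbar{2\pi}\,\|[A^{\mathbf j},X]\|\int_{z_0\in[0,2\pi]^2}\|[WW^*,X]\|_1\prod_i\theta_{j_i}(z_i)\,d\nu(z_i).
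$$

Insert Eq. (S10) and Lemma 2, and use $e^{j_i}\le eJ(z_i)$ on the support of the integrand. Summing over $\mathbf j$ with the Cauchy–Schwarz inequality proves the lemma. ∎

Let $\mathcal P_n$ be the topological pressure of $g$ for the continuous potential $(q-1)\ln J$.

**Lemma 4.** *For small $\delta$, and then small $\hbar$, $Z_k\le c\,(c_0e^{\mathcal P_n})^k$ for all $k$. Moreover, $\limsup_n\mathcal P_n/n\le P(q)$.*

*Proof.* Put

$$
\zeta_m=\sup_{z_0}\int\omega(z_0,\dots,z_m)\prod_{i=1}^mJ(z_i)^{q-1}d\nu(z_i).
$$

Call a history *admissible* if some $w\in\mathbb R^2$ satisfies $|g^iw-z_i|\le2\delta$ for $0\le i\le m$.

The coherent-state kernel of $Q_z$ decays rapidly, on the scale $\sqrt\hbar$, away from the diagonal and outside the disk of radius $\delta$ around $z$. For small $\hbar$, the projector $\Pi^+_{z_0}$ is unchanged when multiplied by a smooth cutoff of radius $3\delta/2$. With Eq. (S2), this shows that at fixed $m$ every inadmissible history satisfies

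$$
\|W'\|\le c_N\hbar^N\big(1+\max_i|z_i-g^iz_0|\big)^{-N}\qquad\text{for every }N.
$$

Since $\operatorname{rank}\Pi^+\le c/\hbar$, these histories contribute $o(1)$ to $\zeta_m$.

Take $\delta$ so small that $\delta\Lambda<1$ and $J$ varies by at most a factor $2$ over distances $3\delta$. Let $E$ be a maximal $(m+1,\delta)$-separated set for $g$ on the torus. Every admissible history lies within $3\delta$ of the orbit of a lift of some $e\in E$. Given $z_0$ and $e$, this lift is unique. A disk of radius $3\delta$ has $\nu$-measure below $30$, so

$$
\zeta_m\le60^m\sum_{e\in E}\prod_{i=1}^mJ(g^ie)^{q-1}+o(1).
$$

By the definition of pressure [18], we can fix $m$ so that the sum over $E$ is at most $e^{m(\mathcal P_n+1)}$. Then $\zeta_m\le(61e^{\mathcal P_n+1})^m$ for small $\hbar$, and $\zeta_1,\dots,\zeta_{m-1}$ are bounded. Equation (S9) gives the first claim.

For the second, the variational principle gives a $g$-invariant $\mu_n$ with

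$$
\mathcal P_n\le h_{\mu_n}(g)+(q-1)\int\ln J\,d\mu_n+1.
$$

Let $\bar\mu_n=n^{-1}\sum_{i<n}f^i_*\mu_n$. Then $h_{\mu_n}(g)=nh_{\bar\mu_n}$. A matrix in $SL_2$ has the same norm as its inverse, so subadditivity gives, for each fixed $l$,

$$
\frac1n\int\ln J\,d\mu_n\le\frac1l\int\ln\|Df^l\|\,d\bar\mu_n+O(l/n).
$$

Entropy is upper semicontinuous for $C^\infty$ maps [19]. Pass to a weak limit of $\bar\mu_n$ along a subsequence realizing the upper limit, and then let $l\to\infty$. ∎

*Removal of the cutoffs and proof of Theorem 1. —* Choose $n$ so large that $[\ln(c_0n)+\mathcal P_n]/n\le P(q)+\epsilon/2$. Lemmas 3 and 4 give

$$
\|[A_k,X]\|^2_{\rm av}\le c\,\hbar^qe^{nk[P(q)+\epsilon/2]}\qquad\text{for all }k.
\tag{S11}
$$

The true evolution differs from $A_k$ by a telescoping sum:

$$
\mathcal V^kA_0=A_k+\sum_{i<k}\mathcal V^{k-1-i}\Delta_i,\qquad\Delta_i=(1-\Phi)\mathcal VA_i .
\tag{S12}
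$$

By Eqs. (S3) and (S7), $\|\Delta_i\|_{\rm av}+\|[\Delta_i,X]\|_{\rm av}\le c\|[A_i,X]\|_{\rm av}$.

These errors are not amplified exponentially. Indeed, $\|\hat p(-l)-\hat p\|\le Kl$, so

$$
\|[\Delta_i(l),\hat p]\|_{\rm av}=\|[\Delta_i,\hat p(-l)]\|_{\rm av}\le\|[\Delta_i,\hat p]\|_{\rm av}+2Kl\,\|\Delta_i\|_{\rm av}.
$$

Write $s=nk+j$ with $0\le j<n$, and evolve Eq. (S12) by $j$ more kicks. On the term $A_k$ this costs only a constant, by Eq. (S3) for block length $j$. Since $A_0=\kappa e^{i\hat x}$ and $P(q)\ge0$,

$$
\|[e^{i\hat x(s)},\hat p]\|_{\rm av}^2\le c\,(1+s)^4\,\hbar^qe^{s[P(q)+\epsilon/2]}.
$$

Finally, $\hat p(t)=\hat p+K\sum_{s<t}\sin\hat x(s)$. Summing over $s$ and absorbing powers of $t$ into $e^{\epsilon t/2}$ proves Eq. (4). ∎

*Lower bound and proof of Theorem 2. —* Put $\Gamma=e^{\lambda_\mu t/2}$ and $\gamma=(1-\tau\lambda_\mu)/2>0$, so that $\sqrt\hbar\,\Gamma\le\hbar^\gamma$. Fix $0<\epsilon<\gamma/10$. We measure time from the midpoint: let $s=\lfloor t/2\rfloor$, $r\in\{t-s,\,t-s+1\}$ and $f^kz=(x_k,p_k)$.

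Call $z$ *regular* if

$$
\|Df^{k-j}(f^jz)\|\le2\hbar^{-\epsilon}e^{\lambda_\mu|k-j|}\quad(-s\le j,k\le t-s+1),\qquad
\Big|\frac{\partial p_r}{\partial x_{-s}}\Big|\ge\hbar^\epsilon\Gamma^2,
\tag{S13}
$$

where the second inequality is required for one of the two values of $r$.

**Step 1: regular points have positive $\mu$-measure.** Let $G^u$ and $G^s$ be the sets where the unstable and stable Oseledets directions, respectively, are not horizontal. Both have positive measure, because a tangent vector that stays horizontal keeps its length. Their union has full measure.

If $\mu(G^u)<1$, ergodicity gives $\mu(G^u\cup f^{-1}G^u)>\mu(G^u)$. In all cases, therefore,

$$
\mu(G^s)+\mu(G^u\cup f^{-1}G^u)>1 .
$$

This remains true after shrinking both sets so that the angle with the horizontal, and the angle between the two Oseledets directions, are bounded below. The points with $f^{-s}z\in G^s$ and $f^rz\in G^u$ for some $r$ then have measure bounded below, uniformly in $t$. By Oseledets' theorem [20], all but $o(1)$ of them satisfy both inequalities (S13) with a factor $2$ to spare. Call this set $G_t$.

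**Step 2: regular points have enough area.** Suppose $z$ satisfies the first inequality in (S13). Let $w_k$ be a sequence with $|w_0-z|\le\rho$ and $|w_{k+1}-f(w_k)|\le\rho$, where $\rho\Gamma\le\hbar^{3\epsilon}$. Then

$$
|w_k-f^kz|\le c\,\hbar^{-\epsilon}\rho\,e^{\lambda_\mu|k|}.
\tag{S14}
$$

This follows by induction from variation of constants. The quadratic terms contribute at most $c\hbar^{-3\epsilon}\rho^2e^{2\lambda_\mu|k|}$, which is $O(\hbar^\epsilon)$ times the right-hand side.

Take $\rho=\hbar^{6\epsilon}/\Gamma$. An orbit starting within $\rho$ of $z\in G_t$ stays within $c\hbar^{5\epsilon}$ of the orbit of $z$. Expanding the matrix products shows that the derivatives in (S13) change by at most $ct\hbar^{3\epsilon}e^{\lambda_\mu|k-j|}$. The whole $\rho$-neighborhood of $G_t$ is thus regular.

Young's theorem [15] states that $\ln\mu(B(z,\rho))/\ln\rho\to d=2h_\mu/\lambda_\mu$ for $\mu$-almost every $z$. Hence $G_t$ contains at least $c\rho^{-d+\epsilon}$ points that are $\rho$-separated, and

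$$
\text{area of the regular set}\ \ge c\rho^{2-d+\epsilon}\ge\hbar^{O(\epsilon)}e^{-t(\lambda_\mu-h_\mu)}.
\tag{S15}
$$

So far $\hbar$ is only a parameter. Setting $\hbar=e^{-t/\tau}$, using area preservation and letting $\epsilon\to0$ gives the classical bound

$$
C_{\rm cl}(t)+C_{\rm cl}(t+1)\ge e^{t[h_\mu+\lambda_\mu-o(1)]}.
\tag{S16}
$$

**Step 3: coherent states at regular points.** Let $z$ be regular, and now take $\rho=\hbar^{1/2-\epsilon}$. Insert a coherent-state resolution of the identity after each kick in $\langle\varphi_w,U^k\varphi_z\rangle$.

If $w$ violates the bound (S14), every path from $z$ to $w$ has a jump larger than $\rho$. Its largest jump also exceeds $\hbar^c|w-f^kz|$, because $f^{\pm1}$ is Lipschitz and $|k|=O(|\ln\hbar|)$. Apply Eq. (S2) with large $N$ to this jump and with $N=3$ to the others. The latter cost only $c^{|k|}=\hbar^{-O(1)}$. Outside the disk (S14), the amplitude is therefore smaller than any power of $\hbar/(1+|w-f^kz|)$.

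The fourth moment of position is bounded by that of the Husimi distribution, so

$$
\|(\hat x(k)-x_k)^2\varphi_z\|\le c\,\hbar^{1-4\epsilon}e^{2\lambda_\mu|k|}.
$$

The Heisenberg equation $X(k+1)=f(X(k))$ is exact. Its Taylor remainder about $f^kz$ is a function of $\hat x(k)$ alone, bounded by $\frac K2(\hat x(k)-x_k)^2$. Variation of constants, forward and backward in time, yields

$$
(X(k)-f^kz)\varphi_z=Df^k(z)(X-z)\varphi_z+O(\hbar^{1-5\epsilon}\Gamma^2).
$$

The main term has norm $O(\hbar^{1/2-\epsilon}\Gamma)$. Take the inner product of the momentum components at $k=r$ and $k=-s$. Its imaginary part gives

$$
\langle\varphi_z,[\hat p(r),\hat p(-s)]\varphi_z\rangle=i\hbar\,\frac{\partial p_r}{\partial x_{-s}}+O(\hbar^{1+\gamma-6\epsilon}\Gamma^2).
$$

By (S13), the modulus is at least $\frac12\hbar^{1+\epsilon}\Gamma^2$ for one of the two values of $r$.

Time invariance of the average gives $C(r+s)=\|[\hat p(r),\hat p(-s)]\|_{\rm av}^2$. This is at least the phase-space average of the squared modulus above. Equation (S15) and $\epsilon\to0$ complete the proof. ∎

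*Optimal measures. —* The saddle $O=(0,0)$ has exponent $\lambda_O>0$, so $P(2)>0$. Ruelle's inequality $h_\mu\le\lambda_\mu$ [20] shows that a measure optimal at $q$ satisfies

$$
\lambda_\mu\ge P(q)/q\ge h_{\rm top}.
\tag{S17}
$$

**Lemma 5.** *Every one-sided derivative of $P$ at $q\ge1$ equals $\lambda_\mu$ for an ergodic measure optimal at $q$.*

*Proof.* Both $h_\mu$ [19] and $\lambda_\mu=\inf_l l^{-1}\int\ln\|Df^l\|\,d\mu$ are upper semicontinuous and respect ergodic decomposition. Optimal measures therefore exist, and almost all their ergodic components are optimal. Their exponents are slopes of supporting lines of $P$.

Let $q_i\to q$ from the chosen side, and let $\mu$ be a weak limit of measures $\mu_i$ optimal at $q_i$. Then $\lambda_{\mu_i}$ tends to the one-sided derivative, and semicontinuity makes $\mu$ optimal at $q$.

For $q>1$, equality in the limit forces $\lambda_\mu=\lim\lambda_{\mu_i}$. For $q=1$, semicontinuity gives $\lambda_\mu\ge P'(1^+)$, and the supporting-line property gives the reverse inequality. Since this slope is extremal among the supporting slopes, almost every ergodic component of $\mu$ has the same exponent. ∎

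We use the following results of Buzzi, Crovisier and Sarig for $C^\infty$ surface diffeomorphisms [21, Main Theorem, Theorems 2 and 3.1, Corollary 3.3]. "Related" means homoclinically related.

1. If $h_{\rm top}>0$, there are finitely many ergodic measures of maximal entropy. An ergodic measure of positive entropy carried by the support of one of them is related to it.
2. Each class of related ergodic hyperbolic measures contains at most one equilibrium measure for a given multiple of $\psi=\ln\|Df|_{E^u}\|$.
3. Such a class is coded by an irreducible countable Markov shift on which $\psi$ is Hölder. The coding is finite-to-one on the regular part of the shift. All measures of the class with exponent above a prescribed positive threshold lift. Ergodic measures of the shift project to the class with the same entropy and with exponent $\int\psi$.

**Lemma 6.** *An ergodic hyperbolic measure $\mu$ that is related to $O$ and optimal at two different values $q,q'$ is the point mass at $O$.*

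*Proof.* Choose the coding so that both $\mu$ and the point mass at $O$ lift. The latter lifts to a periodic orbit. The lift of $\mu$ is an equilibrium measure for both $(q-1)\psi$ and $(q'-1)\psi$.

After the standard reduction to one-sided potentials, such a measure has full support. Its inverse Jacobian has logarithm equal to the potential minus the pressure, up to a continuous coboundary [22]. Thus $(q-q')\psi-P(q)+P(q')$ sums to zero on every periodic orbit. This gives

$$
\lambda_O=\frac{P(q)-P(q')}{q-q'}=\lambda_\mu .
$$

A constant change of basis turns $Df$ into

$$
\begin{pmatrix}1+k/2&\sigma(1+k/4)\\ k/\sigma&1+k/2\end{pmatrix},\qquad k=K\cos x,\quad\sigma^2=\frac K{1+K/4}.
$$

At $k=K$ this matrix is symmetric, with norm $e^{\lambda_O}$. For every other $k\in[-K,K]$ its Frobenius norm is strictly smaller. Since the determinant is $1$, so is its operator norm. Therefore $\lambda_\mu=\lambda_O$ forces $\mu$ to be carried by $\{x=0\}$, and the only orbit contained in this circle is $O$. ∎

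**Lemma 7.** *For every $K>0$, $O$ has a transverse homoclinic point.*

*Proof.* We combine classical facts; see also Ref. [23]. Work in the plane. The momentum increases while $0<x<\pi$, so the right unstable branch of $(0,0)$ meets the line $x=\pi$ at some point $a$. The reversing involution $(x,p)\mapsto(2\pi-x,\,p+K\sin x)$ fixes this line. Hence $a$ also lies on a stable branch of $(2\pi,0)$.

An entire diffeomorphism has no saddle connection [24], so these analytic branches have isolated intersections. Their arcs from $a$ to $f(a)$ form a loop. This loop has zero signed area, because $f^*(p\,dx)-p\,dx$ is the differential of a function periodic in $x$.

If the arcs only touched, arbitrarily small local displacements would make the loop simple. Its winding numbers would then have one sign, and its signed area would be nonzero. So the branches cross. For an analytic area-preserving map, a topological homoclinic crossing implies a transverse homoclinic point [25]. ∎

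*Proof of Theorem 4. —* (a) Lemma 5 and Eq. (S17) give $\lambda_*\ge\tilde\lambda\ge h_{\rm top}$. By Pesin's formula [20], almost every ergodic component $\mu$ of area has $h_\mu=\lambda_\mu$. Hence $\lambda_\mu\le h_{\rm top}\le\tilde\lambda$ for these components.

Suppose $\lambda=\tilde\lambda$. Then almost every component has $h_\mu=\lambda_\mu=h_{\rm top}=\tilde\lambda>0$, so it is optimal at both $1$ and $2$. By fact 1, there are finitely many such components, and their supports therefore cover the torus.

Lemma 7 provides a horseshoe, and hence an ergodic measure of positive entropy related to $O$. This measure is carried by one of those supports. By fact 1, the corresponding component is related to $O$, which contradicts Lemma 6.

(b) For large $K$, Duarte's horseshoes give $h_{\rm top}>\ln(K/2\pi)$ [26]. Obata [27] proved that, for large $K$, any two ergodic measures with exponents above $\frac{599}{600}\ln(K/2\pi)$ are related. By Eq. (S17), all ergodic optimal measures are then related to each other and to $O$.

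Fact 2 gives uniqueness at each $q$. By Lemma 5 and convexity, $P$ is continuously differentiable.

If $P$ were affine on a subinterval of $[1,2]$, one measure would be optimal throughout it. By Lemma 6, it would be the point mass at $O$. This is impossible for large $K$, because

$$
(q-1)\lambda_O\le(q-1)\ln(K+2)<q\,h_{\rm top}\le P(q).
$$

So $P$ is strictly convex, and

$$
h_{\rm top}\le P'(1^+)<P(2)-P(1)=2\tilde\lambda-h_{\rm top}<\lambda_* .
$$

These inequalities give $h_{\rm top}<\tilde\lambda<\lambda_*$. ∎
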